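# Decomposing random regular graphs into stars and arbitrary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcourt and Postle proved that a random 4-regular graph asymptotically almost surely decomposes into 3-stars. For a random $d$-regular graph to decompose into $k$-stars, its limiting independence ratio must be at least $1-d/(2k)$. We prove that for large $d$ this condition, with a margin of only $d^{-cd}$, suffices for a decomposition into *any* tree with $k$ edges. The best previous result of this kind was restricted to stars and needed a margin of order $(\log d)^3/d^2$. We also prove the existence part of the star-decomposition conjecture of Delcourt, Greenhill, Isaev, Lidický and Postle in *every* degree.

## 1. Introduction

Let $\mathcal G_{n,d}$ be the uniformly random $d$-regular graph on $n$ vertices, with $d\ge3$ fixed. A *$T$-decomposition* of a graph is a partition of its edges into copies of $T$. When $T$ has $k$ edges, "a.a.s." refers to $n\to\infty$ with $2k\mid dn$. We write $S_k$ for the star with $k$ edges. Logarithms are natural.

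Put $\alpha_{d,k}=1-d/(2k)$. If $k>d/2$, the vertices that are not centres in an $S_k$-decomposition form an independent set of size $\alpha_{d,k}n$. The independence ratio of $\mathcal G_{n,d}$ converges in probability to a constant $\alpha_d^*$ [1]. Hence
$$\text{if }\alpha_{d,k}>\alpha_d^*,\text{ then a.a.s. }\mathcal G_{n,d}\text{ has no }S_k\text{-decomposition.}\tag{1}$$
The expected number of independent sets of size $an$ has exponential growth rate
$$\Phi_d(a)=-a\log a+(d-1)(1-a)\log(1-a)-\tfrac d2(1-2a)\log(1-2a).$$
Let $k^+(d)$ be the largest integer $k\in(d/2,d)$ with $\Phi_d(\alpha_{d,k})>0$.

### Previous results

Delcourt and Postle [4] proved that $\mathcal G_{n,4}$ a.a.s. has an $S_3$-decomposition. They asked about other stars, and about the best possible degree for decompositions into general trees.

**Stars with $k>d/2$.** Delcourt, Greenhill, Isaev, Lidický and Postle [3] proved non-existence for $k>k^+(d)$. They conjectured that there is a threshold for existence, equal to $k^+(d)-1$ or $k^+(d)$. They proved existence for $d\ge4$ and $k\le d/2+\max\{1,\frac16\log d\}$, and treated $d\le200$ numerically.

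Harangi [11] proved existence for sufficiently large $d$ when $\alpha_d^*-\alpha_{d,k}$ exceeds a quantity of order $(\log d)^3/d^2$. Gerencsér and Harangi [9] gave a further method for individual pairs $(d,k)$.

**Stars with $k\le d/2$.** Existence is proved in [3] for $k=2$, for odd $k$ and for $k=d/2$, and in [12] for $k<d/2-1$. The remaining cases follow by the argument of [3] from Hasanvand's theorem on orientations modulo an even number [13].

**General trees.** Bensmail, Harutyunyan, Le, Merker and Thomassé [2] proved that sufficiently high edge-connectivity guarantees a $T$-decomposition. Hasanvand [14] reduced the requirement to edge-connectivity $O(k)$, together with either large girth or a very large minimum degree. Häggkvist [15] treated $2k$-regular graphs of large girth.

### New results

**Theorem 1.** *There are constants $c>0$ and $d_0$ such that, if $d\ge d_0$ and*
$$\alpha_{d,k}\le\alpha_d^*-d^{-cd},$$
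*then a.a.s. $\mathcal G_{n,d}$ has a $T$-decomposition for every tree $T$ with $k$ edges.*

This extends Harangi's theorem from stars to all trees, and replaces its polynomial margin by a superexponentially small one. By (1), it is best possible apart from the *critical* pairs $(d,k)$, those with $\alpha_d^*-d^{-cd}<\alpha_{d,k}\le\alpha_d^*$.

**Corollary 2.**

(a) *For each sufficiently large $j$, at most one critical pair has $2k-d=j$. There are only $O(\log x)$ critical pairs with $d\le x$.*

(b) *Let $d(k)$ be the least integer such that, for all $d\ge d(k)$, a.a.s. $\mathcal G_{n,d}$ has a $T$-decomposition for every tree $T$ with $k$ edges. Then*
$$d(k)=\lceil 2k-2\log k+2\log\log k-2+o(1)\rceil .$$

Part (b) answers the question of Delcourt and Postle about trees, as a function of the number of edges. Our last result has no largeness assumption and uses no computer calculation.

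**Theorem 3.** *For every $d\ge3$ and every $k$ with $d/2<k<k^+(d)$, a.a.s. $\mathcal G_{n,d}$ has an $S_k$-decomposition. The same conclusion holds whenever $j=2k-d$ satisfies*
$$j\ge3\qquad\text{and}\qquad d\ge j\max\{6,e^{j/2}\}.\tag{2}$$

Thus in every degree the star problem is decided for all $k\ne k^+(d)$. The only part of the conjecture in [3] that we leave open is the zero–one law at $k=k^+(d)$.

Sections 2–4 prove Theorem 1, Section 5 proves Corollary 2, and Section 6, which is independent of the others, proves Theorem 3. The use of thin independent sets comes from Harangi [11]. Building homomorphic copies of a tree from a balanced edge-colouring is an idea used in [2, 15, 18].

## 2. Thin independent sets

A vertex set $Z$ in a $d$-regular multigraph is *$\varepsilon$-thin* if every vertex sends at most $\varepsilon d$ edges to $Z$.

**Lemma 4.** *Fix $\varepsilon\in(0,1)$. For sufficiently large $d$, a.a.s. $\mathcal G_{n,d}$ has an $\varepsilon$-thin independent set of size at least $(\alpha_d^*-d^{-\varepsilon d/2})n$.*

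*Proof.* It suffices to work with the multigraph $G$ of the configuration model [21]. Switching two pairs changes the independence number, and the largest size of a thin independent set, by at most 4: just delete the vertices involved from the set. Both parameters are therefore a.a.s. within $o(n)$ of their means [21, Theorem 2.19]. In particular the mean independence number is $(\alpha_d^*+o(1))n$.

Fix a total order on the subsets of $[n]$ in which larger sets come later. Let $A(H)$ be the last independent set of a multigraph $H$, and put $A=A(G)$. Then
$$A\cap W=\emptyset\quad\Longrightarrow\quad A(G-W)=A.\tag{3}$$
Call a vertex *heavy* if it sends more than $\varepsilon d$ edges to $A$, and let $hn$ be the number of heavy vertices. Put $a=3(\log d)/d$ and $L=\lceil1/a\rceil$. A.a.s. $|A|\le an$, by [7].

Choose vertices $v_1,\dots,v_L$ independently and uniformly, and let $W$ be their set. Let $\mathcal B$ be the event that:

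- the $v_i$ are distinct and $W$ spans no edge;
- at most $7d$ edges join $W$ to $A(G-W)$;
- more than $\varepsilon d$ edges join $v_1$ to $A(G-W)$.

The first condition holds a.a.s. Suppose that $|A|\le an$ and that $v_1$ is heavy, so $v_1\notin A$. The vertices $v_2,\dots,v_L$ avoid $A$ with probability at least $(1-a)^{L-1}\ge1/3$. In expectation they send at most $(L-1)ad<d$ edges to $A$, so they send more than $6d$ with probability at most $1/6$. By (3),
$$\mathbb P(\mathcal B)\ge\tfrac16\mathbb Eh-o(1).$$

For an upper bound, condition on distinct $v_1,\dots,v_L$ spanning no edge, and on all pairs not meeting $W$. This determines $A(G-W)$. The $Ld$ unpaired points outside $W$ are matched uniformly to the points of $W$. If at most $7d$ of them lie in $A(G-W)$, then any $t$ given points of $v_1$ are all matched into $A(G-W)$ with probability at most $(7/L)^t$. Thus $\mathbb P(\mathcal B)\le2^d(7a)^{\varepsilon d}$.

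Deleting from $A$ all neighbours of heavy vertices leaves a thin independent set. The expected loss in density is at most
$$d\,\mathbb Eh\le6d\,2^d(7a)^{\varepsilon d}+o(1)\le\tfrac12d^{-\varepsilon d/2}+o(1).$$
Concentration completes the proof. ∎

## 3. Splitting an expander into digraphs with given degrees

Let $G$ be a simple $d$-regular graph on an $n$-element set $V$. A cycle is *short* if its length is at most $d$. Let $e(S,U)$ count the ordered adjacent pairs in $S\times U$. Call $G$ *good* if:

- $\bigl|e(S,U)-d|S||U|/n\bigr|\le2\sqrt{d|S||U|}$ for all $S,U\subseteq V$;
- its short cycles are vertex-disjoint and cover at most $\sqrt n$ vertices.

A.a.s. $\mathcal G_{n,d}$ is good, by Friedman's theorem [6], the expander mixing lemma, and the standard counts of small subgraphs [21].

**Proposition 5.** *For every $K\in\mathbb N$ and $\gamma\in(0,1)$ there is $\varepsilon>0$ such that the following holds for large $d$. Let $G$ be good, and let $Z$ be an $\varepsilon$-thin set avoiding all short cycles. For each of at most $K$ colours $c$, one of which is $0$, let $a_c,b_c:V\to\mathbb Z_{\ge0}$ have a common mean $\mu_c>0$. Suppose that $\sum_c(a_c+b_c)=d$ at every vertex, and that:*

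- **(S1)** *$a_c,b_c\le\mu_c/\gamma$ on $V$, and $a_c,b_c\ge\gamma\mu_c$ on $V\setminus Z$;*
- **(S2)** *the averages of $a_c$ and $b_c$ over each neighbourhood are within $\varepsilon d$ of $\mu_c$;*
- **(S3)** *for $u,v\notin Z$ we have $a_c(u)+b_c(v)\ge\mu_c-\varepsilon d$ and $a_0(u)+b_0(v)\ge\mu_0+\gamma d$;*
- **(S4)** *$G[Z]$ has an orientation with out-degrees at most $a_0$ and in-degrees at most $b_0$.*

*Then the edges of $G$ can be oriented and coloured so that colour $c$ has out-degrees $a_c$ and in-degrees $b_c$, and every short cycle is a directed cycle of colour $0$.*

*Proof.* Choose constants $\varepsilon\ll\xi\ll\kappa\ll\eta\ll\gamma,1/K$. Implicit constants in this proof depend only on $K$ and $\gamma$. Call $c$ *large* if $\mu_c>\xi d$, and *small* otherwise. By (S1) and (S3), colour $0$ is large.

**A random approximation.** Put
$$p_c(u,v)=\frac{a_c(u)+b_c(v)-\mu_c}{d}.$$
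Since $\sum_c\mu_c=d/2$, we have the identity
$$\sum_c\bigl(p_c(u,v)+p_c(v,u)\bigr)=1.\tag{4}$$

Orient and colour the edges independently, as follows. An edge meeting $Z$ receives colour $0$ and a uniform direction. Any other edge $uv$ becomes an arc $u\to v$

- of a large colour $c\neq0$ with probability $(1-\xi)\max\{p_c(u,v),0\}$;
- of colour $0$ with probability $p_0(u,v)+\zeta_{uv}$.

Here $\zeta_{uv}=\zeta_{vu}$ is chosen so that the probabilities over both directions sum to 1. By (4), (S1) and (S3), $\zeta_{uv}=O(\xi)$. So each direction of each edge occurs in colour $0$ with probability at least $\gamma/2$.

Some outcome has the following two properties.

- **(R1)** Every in- and out-degree in every colour is within $\varepsilon d$ of its expectation.
- **(R2)** If $|S|,|U|\ge\eta n$, at least $\gamma d|S||U|/(4n)$ arcs of colour $0$ go from $S$ to $U$.

Indeed, (R1) fails at a given vertex with probability $O(e^{-2\varepsilon^2d})$, and this event depends on at most $d$ others. By the local lemma, (R1) holds with probability at least $(1-\frac1{d+1})^n\ge2^{-n}$. By goodness and Chernoff's bound, (R2) fails with probability at most $4^ne^{-\Omega(\eta^2dn)}<2^{-n}$. (The local lemma is used to split expanders in [8].)

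Fix such an outcome. Give colour $0$ to the edges of $G[Z]$ and of the short cycles, orienting the former as in (S4) and the latter cyclically. These edges will not be changed again. Let $R$ consist of all other arcs of colour $0$.

**Claim.** *Let $R'$ be obtained from $R$ by deleting at most $\kappa d$ arcs at each vertex, and let $0<M\le\kappa d$. Suppose that $a,b:V\to\mathbb Z_{\ge0}$ have equal sums, are at most $M$ on $V$, and are at least $\gamma^2M/4$ outside $Z$. Then $R'$ has a subdigraph with out-degrees $a$ and in-degrees $b$.*

Let $e'(S,U)$ count the arcs of $R'$ from $S$ to $U$, and write $a(S)=\sum_{v\in S}a(v)$. By the integral max-flow min-cut theorem, it suffices to show that
$$e'(S,U)\ge a(S)-b(V\setminus U)=b(U)-a(V\setminus S)\qquad\text{for all }S,U\subseteq V.$$
If $|S|,|U|\ge\eta n$, then (R2) gives $e'(S,U)\ge(\gamma\eta/4-2\kappa)d|S|\ge a(S)$.

Suppose that $|S|<\eta n$, and put $W=V\setminus(U\cup Z)$. If $|W|\ge4|S|/\gamma^2$, then $b(W)\ge a(S)$ and we are done. Otherwise goodness gives
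$$e(S,W)\le\bigl(4\eta d/\gamma^2+4\sqrt d/\gamma\bigr)|S|\le\gamma d|S|/8.$$
By (R1) and thinness, every vertex has at least $\gamma d/4$ out-neighbours in $R'$ outside $Z$. Hence $e'(S,U)\ge\gamma d|S|/8\ge a(S)$. The case $|U|<\eta n$ is symmetric. This proves the Claim.

**Exact correction.** We apply the Claim at most $K$ times, always with $M=O(\xi d)$. Each time, $R'$ is $R$ minus the arcs selected in earlier applications.

*Step 1.* For each small $c$, apply the Claim to $a_c,b_c$ with $M=\mu_c/\gamma$. Recolour the selected arcs with $c$.

*Step 2.* At each $z\in Z$ the small colours are now correct, and the arcs inside $Z$ do not exceed $a_0(z)$ or $b_0(z)$. All other edges at $z$ lead outside $Z$. Since the prescribed degrees sum to $d$, we can reorient these edges and give them large colours so that all degrees at $z$ are correct. This changes at most $\varepsilon d$ edges at any vertex outside $Z$. The demands in the next two steps vanish on $Z$, so those steps select no arc meeting $Z$.

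*Step 3.* Let $c\ne0$ be large and $v\notin Z$. By (S2),
$$\sum_{u\in N(v)}p_c(v,u)=a_c(v)+O(\varepsilon d).$$
So the current out-degree of $v$ in colour $c$ falls short of $a_c(v)$ by $\xi a_c(v)+O(\varepsilon d)$. The same holds for in-degrees, with $b_c$. These deficits lie between $\xi\gamma\mu_c/2$ and $M=2\xi\mu_c/\gamma$, and the total out-deficit equals the total in-deficit. Apply the Claim to the deficits, and recolour the selected arcs with $c$.

*Step 4.* Every colour except $0$ is now correct, so colour $0$ has total degrees $a_0+b_0$. Write its out-degrees as $a_0+t$. Then $\sum_vt(v)=0$, and $t=0$ on $Z$. As in Step 3, $|t|\le m$ for a positive integer $m=O(\xi d)$. Apply the Claim with $M=2m$, taking $a=b=0$ on $Z$ and
$$a=m+\max\{t,0\},\qquad b=m+\max\{-t,0\}$$
elsewhere. Reversing the selected arcs changes the out-degrees by $b-a=-t$, as required. ∎

## 4. Decomposing into a tree

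**Theorem 6.** *There is $\varepsilon_0>0$ such that the following holds for large $d$. Let $G$ be good, and let $T$ be a tree with $k$ edges, where $2k\mid dn$. If $k>d/2$, suppose that $G$ has an $\varepsilon_0$-thin independent set of size $\alpha_{d,k}n$ avoiding all short cycles. Then $G$ has a $T$-decomposition.*

**Theorem 1 follows, with $c=\varepsilon_0/3$.** For $k>d/2$, take the set from Lemma 4, delete its at most $\sqrt n$ vertices on short cycles, and pass to a subset of size $\alpha_{d,k}n$.

The rest of this section proves Theorem 6. We may assume $k\ge2$. Put
$$\bar x=\frac d{2k},\qquad N=\bar xn,$$
so that $N$ is the required number of copies of $T$. By double counting, an $\varepsilon_0$-thin set has at most $\varepsilon_0n$ vertices. We shall have $\varepsilon_0\le1/100$, so $\bar x\ge0.99$ and $k<d$.

The plan is to prescribe how often each vertex of $G$ plays the role of each vertex of $T$, and then to realise this by Proposition 5. To keep the number of colours bounded, we group the vertices of $T$ into blocks.

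### 4.1. Grouping the vertices of $T$

Let $T$ have $\ell$ leaves. Call $T$ *leafy* if $\ell\ge k/20$, and *bare* otherwise.

If $T$ is leafy, let $F$ be its set of leaves and let $Q=\emptyset$.

If $T$ is bare, then $k>40$. At least $k-2\ell$ vertices have degree 2, and they induce fewer than $2\ell$ paths. These paths contain at least $(k-6\ell)/3>k/5$ disjoint three-vertex paths. Let $F$ be the set of their middle vertices, and let $Q$ consist of two leaves.

In both cases $F\cup Q$ is independent. Call the other vertices the *core*. The *weight* of a vertex set is the sum of its degrees in $T$. Let $f$ be the weight of $F$ and $w$ the weight of the core. Then
$$w+f+|Q|=2k,\qquad f\ge k/20,\qquad w\le40f.$$

Partition the core into *blocks* as follows. If $T$ is bare, first divide $F$ into eight groups as equally as possible, and make the neighbourhood of each group a block. These blocks have weight at most $4\lceil|F|/8\rceil\le f/2$. In both cases, start with the remaining core vertices as singletons. Among these, repeatedly merge two blocks whose combined weight is at most $f/2$. At the end at most one of them has weight at most $f/4$.

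We obtain blocks $P_1,\dots,P_r$, with $r\le170$ and weights $w_1\ge\dots\ge w_r$. Put $w_2=0$ if $r=1$. In a tree with $\ell$ leaves, every degree is at most $\ell$, and any two degrees sum to at most $\ell+2$. A block of weight greater than $f/2$ is a single vertex. Hence
$$w_1\le f,\qquad w_2\le f/2+1,\qquad\text{and }w_1\le f/2\text{ if }T\text{ is bare.}\tag{5}$$

If $T$ is bare, let $F_i$ be the set of vertices of $F$ whose neighbours lie in $P_i$, and put $f_i=2|F_i|$. Eight of these sets are non-empty, and each of those has $f_i\ge f/16\ge k/40$.

### 4.2. Choosing multiplicities

We first identify $V$ with $\mathbb Z_n$ so that
$$|N(v)\cap I|=d|I|/n+O(d^{11/12})\quad\text{for every vertex }v\text{ and cyclic interval }I.\tag{6}$$
To do so, assign the vertices independently and uniformly to $q=\lceil d^{1/4}\rceil$ classes. By Hoeffding's inequality and the local lemma, in some outcome every vertex has $d/q\pm d^{2/3}$ neighbours in each class $C$. Double counting gives $d|C|/n=d/q\pm d^{2/3}$. List the vertices class by class. An interval consists of whole classes and parts of at most two more, which gives (6).

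We shall choose a set $Z\subseteq V$ and functions $x_1,\dots,x_r:V\to\mathbb Z_{\ge0}$, each with mean $\bar x$. The vertex $v$ will play each role in $P_i$ exactly $x_i(v)$ times. Define
$$y=\bar x-\frac1f\sum_iw_i(x_i-\bar x).$$
Then $y$ has mean $\bar x$, and
$$\sum_iw_ix_i+fy+|Q|\bar x=d.\tag{7}$$
For suitable $\gamma_0,\varepsilon'>0$, we require the following.

- **(X1)** $|x_i-\bar x|\le1$ on $V$, and $x_i\ge\bar x/2$ outside $Z$.
- **(X2)** $Z$ is $\varepsilon'$-thin and avoids the short cycles. Every neighbourhood average of $x_i$ is within $\varepsilon'$ of $\bar x$.
- **(X3)** For $u,v\notin Z$, we have $y(v)\ge\gamma_0\bar x$ and $x_i(u)+y(v)\ge(1+\gamma_0)\bar x$.
- **(X4)** Either $Z$ is independent and $y\ge\bar x$ on $Z$; or $T$ is leafy, all $x_i\ge1$, and $G[Z]$ has an orientation with out-degrees at most $f$ and in-degrees at most $fy$.

Put $\beta_0=\varepsilon_0/21$. There are three cases.

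**Case 1: $\bar x<1$.** Let $Z$ be the given independent set, and let every $x_i$ be the indicator of $V\setminus Z$. Then $y\ge\bar x$ on $Z$, and $y\ge\bar x-40\varepsilon_0$ elsewhere. So (X1)–(X4) hold with $\gamma_0=1/10$ and $\varepsilon'=\varepsilon_0$.

In the other two cases, write $\bar x=s+\beta$ with $s=\lfloor\bar x\rfloor\ge1$. We take $x_i=s+\mathbf 1_{A_i}$, where $|A_i|=\beta n$. Then (X1) holds. Put
$$D(v)=\sum_{i:\,v\in A_i}w_i-\beta w .$$
Both $y(v)$ and $x_i(u)+y(v)-\bar x$ are at least $s-D(v)/f$. Since $\bar x<2s$, condition (X3) follows from
$$D(v)\le(1-2\gamma_0)sf\qquad(v\notin Z).\tag{8}$$
If $s=1$ then $k>d/4$, so $f$ is large, and (5) gives $w_2\le(w_1+w_2)/2\le4f/5$.

**Case 2: $T$ is leafy, $s=1$ and $0<\beta<\beta_0$.** Take an interval $I$ of size $\lceil20\beta_0n\rceil$. By (6), it is $21\beta_0$-thin. After deleting the vertices on short cycles, at least $19\beta_0n$ of its vertices remain.

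Partition these into $t=\lfloor19\beta_0/\beta\rfloor\ge18\beta_0/\beta$ parts, minimising the number of edges inside parts. Each vertex then has at most
$$21\beta_0d/t\le4\beta k=2(d-2k)$$
neighbours in its own part. Choose $Z=A_1$ of size $\beta n$ inside a largest part. Let $A_2,\dots,A_r$ be disjoint intervals outside $I$.

Outside $Z$ we have $D\le w_2\le4f/5$. In a balanced orientation of $G[Z]$, all in- and out-degrees are at most $d-2k=2\beta k\le f$. On $Z$, equations (7) and (5) give
$$fy=d-w-w_1=(d-2k)+f-w_1\ge d-2k.$$
So (X1)–(X4) again hold with $\gamma_0=1/10$ and $\varepsilon'=\varepsilon_0$.

**Case 3: all remaining situations.** Take $Z=\emptyset$. Divide the circle $\mathbb R/w\mathbb Z$ into consecutive arcs of lengths $w_1,\dots,w_r$. Put $v\in A_i$ if the midpoint of the $i$th arc lies in the window $[vw/n,\ vw/n+\beta w)$. Each $A_i$ is a cyclic interval of size $\beta n$.

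If the window of $v$ contains at least two midpoints, the corresponding arcs have total length at most $\beta w+(w_1+w_2)/2$. If it contains at most one, then $D(v)\le w_1-\beta w\le(1-\beta)w_1$. Hence
$$D\le\max\{(w_1+w_2)/2,\ (1-\beta)w_1\}\le f.$$

We deduce (8) with $\gamma_0=\beta_0/2$. This is immediate if $s\ge2$, or if $\beta=0$, when $D=0$. Otherwise $s=1$, so $(w_1+w_2)/2\le4f/5$, and either $\beta\ge\beta_0$ or $w_1\le f/2$. By (6), condition (X2) holds for *any* fixed $\varepsilon'>0$ once $d$ is large.

### 4.3. The prescribed degrees

Orient each edge of $T$ that meets $F\cup Q$ towards $F\cup Q$, and orient the other edges arbitrarily. Colour the arcs as follows.

- Arcs from $P_i$ to $P_{i'}$, where possibly $i=i'$, receive colour $(i,i')$.
- If $T$ is leafy, arcs into $F$ receive colour $0$.
- If $T$ is bare, arcs into $Q$ receive colour $Q$, and arcs into $F_i$ receive colour $F_i$. One of the eight colours $F_i$ is designated as colour $0$.

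There are at most $K=30000$ colours. Let $e_c$ be the number of arcs of colour $c$, and put $\mu_c=e_c\bar x$. Let $a_c$ be the sum, over the arcs of colour $c$, of the function $x_i$ belonging to the block of the tail. For $c=(i,i')$, put $b_c=e_cx_{i'}$.

The remaining functions $b_c$ must sum to the integer-valued function
$$g=d-\sum_iw_ix_i=fy+|Q|\bar x.$$
If $T$ is leafy, take $b_0=g=fy$. This is non-negative by (X3) and (X4).

Suppose that $T$ is bare. Then $f$ and $w$ are even, and so is $\sum_vg(v)=(f+2)N$. We use the colour $Q$ to correct parities. Initially choose $b_Q\equiv g\pmod2$, with values in $\{1,2\}$ outside $Z$ and in $\{0,1\}$ on $Z$.

The sum of $b_Q$ is even and at most $2N$. In Case 3 this holds because $N\ge n$. In Case 1 we have $g\equiv d\pmod2$ everywhere, so the sum is $2N$ for even $d$ and $n$ for odd $d$.

Repeatedly add 2 at a vertex where $b_Q$ is smallest, until the sum is $2N$. Any two values still differ by at most 2. Therefore $|b_Q-2\bar x|\le2$ everywhere, and outside $Z$ we have $b_Q\ge\max\{1,2\bar x-2\}\ge\mu_Q/3$.

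Now consider the matrix with entries $(g(v)-b_Q(v))f_i/(2f)$, indexed by the vertices $v$ and the eight non-empty sets $F_i$. Its row sums $(g(v)-b_Q(v))/2$ and column sums $|F_i|N$ are integers. By integrality of flows, we can round each entry up or down while preserving these sums. Doubling the result gives even-valued functions $b_{F_i}$ with mean $f_i\bar x$ and
$$\sum_ib_{F_i}=g-b_Q,\qquad|b_{F_i}-f_iy|\le4.$$
They are positive, because $f_iy\ge\gamma_0d/80$ everywhere.

In both cases $a_c$ and $b_c$ have mean $\mu_c$, and $\sum_c(a_c+b_c)=d$. For large $d$, the hypotheses of Proposition 5 hold with $\gamma=\gamma_0/200$ and $\varepsilon=50\varepsilon'$:

- (S1) follows from (X1), (X3), the bound $y\le\bar x+40$, and the estimates for $b_Q$ and $b_{F_i}$.
- (S2) holds with error at most $40\varepsilon'k+4$, by (X2).
- For (S3), conditions (X1) and (X3) give $a_c(u)+b_c(v)-\mu_c\ge-4$ in every colour. In colour $0$ they give the lower bound $\gamma_0e_0\bar x-4\ge\gamma_0d/80-4$.
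- (S4) follows from (X4).

We fix the constants in the following order. First choose $\varepsilon_0\le1/100$ so that $50\varepsilon_0$ is admissible in Proposition 5 for $\gamma=1/2000$. This covers Cases 1 and 2, and determines $\beta_0$. Then, for Case 3, choose $\varepsilon'$ so that $50\varepsilon'$ is admissible for $\gamma=\beta_0/400$. Finally take $d$ large. None of these choices depends on $T$.

Orient and colour $G$ by Proposition 5.

### 4.4. Assembling the copies

We label each arc of $G$ by an arc $t\to t'$ of $T$ of the same colour. Its tail then has *role* $t$, and its head has role $t'$. We need the following property.

> **(∗)** For each $v\in V$ and $t\in V(T)$, all edges of $T$ at $t$ occur equally often as labels of the arc-ends with role $t$ at $v$.

For $t\in P_i$, this common number will be $x_i(v)$. At leaves of $T$, condition (∗) is automatic.

View each colour class as a bipartite graph, with tails on the left and heads on the right. If all degrees of a bipartite graph are divisible by $m$, it splits into $m$ subgraphs that share every degree equally. This follows from König's theorem after splitting the vertices into vertices of degree $m$. It gives the required labelling of each colour $(i,i')$.

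For colour $Q$, and for colour $0$ in the leafy case, all heads are leaves. We simply distribute the out-arcs at each vertex among the labels in the required numbers.

In colour $F_i$, the left degrees are $2|F_i|x_i$ and the right degrees are even. Add loops on the right to make all degrees divisible by $2|F_i|$. Split the vertices to obtain a $2|F_i|$-regular multigraph, and apply Petersen's 2-factor theorem. After undoing the splitting and deleting the loops, we have $|F_i|$ subgraphs, each with left degrees $2x_i$ and even right degrees. Assign one to each $t\in F_i$. Split it into two halves by König's theorem, and label the halves by the two arcs into $t$. Now (∗) holds.

By (∗), we can split each vertex of $G$ into new vertices, each having a single role $t$ and exactly one arc for each edge of $T$ at $t$. The resulting graph maps to $T$ by a locally bijective homomorphism. Since $T$ is a tree, every component is a copy of $T$. So $E(G)$ is partitioned into the images of homomorphisms $T\to G$ that are injective on edges and preserve directions and colours.

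Suppose that one of these identifies two vertices, and choose such a pair at minimum distance in $T$. The path between them maps onto a cycle of length between 3 and $k$. This cycle is short, so it is a directed cycle of colour $0$. But every arc of colour $0$ in $T$ goes from the core to $F$, so no two of them form a directed path. This contradiction shows that all the homomorphisms are injective, and proves Theorem 6. ∎

## 5. Proof of Corollary 2

Put $J_d=d\alpha_d^*/(1-\alpha_d^*)$ and $j=2k-d$. Since $\alpha_{d,k}=j/(d+j)$, the inequality $\alpha_{d,k}\le\alpha_d^*$ is equivalent to $j\le J_d$. A critical pair with $d$ large satisfies
$$0\le J_d-j\le2d^{1-cd}.\tag{9}$$
By Frieze and Łuczak [7],
$$J_d=2(\log d-\log\log d+1-\log2)+o(1).\tag{10}$$

For large $k$, Theorem 1 covers all $d\ge2k$. For $d=2k-O(\log k)$, equation (10) reads $J_d=2(\log k-\log\log k+1)+o(1)$. Part (b) now follows from Theorem 1 and (1).

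For part (a), define
$$\Psi_d(\lambda,q)=\log\bigl(1+(\lambda-1)(1-q)^d\bigr)-\tfrac d2\log\bigl(1-(1-1/\lambda)q^2\bigr).$$
We use two known results.

The first is the interpolation bound [17, 10]: $\alpha_d^*\log\lambda\le\Psi_d(\lambda,q)$ for all $\lambda>1$ and $q\in[0,1]$.

The second is the theorem of Ding, Sly and Sun [5, Theorem 1]. For large $d$ there is $q$ with $1.6\log d\le dq\le3\log d$ such that, for $\lambda=q(1-(1-q)^{d-1})/(1-q)^d$,
$$\alpha_d^*\log\lambda=-\log\bigl(1-(1-1/\lambda)q\bigr)-(\tfrac d2-1)\log\bigl(1-(1-1/\lambda)q^2\bigr).$$
For this $\lambda$ we have
$$\frac{1-(1-1/\lambda)q^2}{1-(1-1/\lambda)q}=1+(\lambda-1)(1-q)^d,$$
so $\alpha_d^*\log\lambda=\Psi_d(\lambda,q)$.

These parameters satisfy $\log\lambda=\Theta(\log d)$ and $z:=(\lambda-1)(1-q)^d\sim q$. Put $q'=dq/(d-1)$, so that $(1-q')^{d-1}\le(1-q)^d$. In $d\Psi_d(\lambda,q)-(d-1)\Psi_{d-1}(\lambda,q')$, the leading terms of the second logarithms cancel. Hence
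$$\bigl(d\alpha_d^*-(d-1)\alpha_{d-1}^*\bigr)\log\lambda\ge\log(1+z)-O(d^2q^4)\ge q/2.$$
Thus $u_d=d\alpha_d^*$ satisfies $u_d-u_{d-1}=\Omega(1/d)$. Since $J_d=u_d+u_d^2/(d-u_d)$ and $u_d=O(\log d)$,
$$J_d-J_{d-1}\ge u_d-u_{d-1}-O(d^{-2}\log^2d)=\Omega(1/d).$$

A critical pair has $j\le J_d\le d$, so large $j$ forces large $d$. If degrees $d'<d$ both gave critical pairs with the same large $j$, then $J_d-j\ge J_d-J_{d'}=\Omega(1/d)$, contradicting (9). Finally, by (9) and (10), critical pairs with $d\le x$ have $j=O(\log x)$, and only finitely many have $j$ below any fixed bound. ∎

## 6. Stars in every degree: proof of Theorem 3

### 6.1. Reduction to condition (2)

Let $d/2<k<k^+(d)$, which forces $d\ge4$. The cases $j\in\{1,2\}$ are covered by [3], so assume $j\ge3$. Put $j'=2k^+(d)-d\ge j+2$ and $a=j'/(d+j')$. Expanding the logarithms gives
$$0<\Phi_d(a)=-a\log a-(1-a)\log(1-a)-d\sum_{i\ge2}\frac{2^{i-1}-1}{i(i-1)}a^i\le a\log\frac ea-\frac{da^2}{2(1-a)}.$$
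As $da/(1-a)=j'$, it follows that
$$d>j'(e^{j'/2-1}-1)\ge(j+2)(e^{j/2}-1)\ge je^{j/2}.$$
For $j\ge4$ we have $e^{j/2}>6$. For $j=3$ we have $d>5(e^{3/2}-1)>17$, so $d\ge6j$. Thus (2) holds.

Assume (2) from now on, and put
$$\theta=\frac jd\le\frac16,\qquad\alpha=\alpha_{d,k}=\frac\theta{1+\theta},\qquad\tau=\frac{j-1}{d-1},\qquad M=dn.$$
Since $d>j^2$, we have $(d-1)\tau^2<1$.

### 6.2. Signatures and cycles

We use the configuration model and the random variable of [3, 4]. A *signature* assigns signs $\pm1$ to the $M$ points so that $\alpha n$ cells, the *leaves*, have no plus sign, and all other cells have exactly $k$. Half of all points then have a plus sign. Let $Y$ count the signatures in which every pair has opposite signs. If the graph is simple and $Y>0$, it has an $S_k$-decomposition.

Let $X_i$ count the cycles of length $i$, and put $\lambda_i=(d-1)^i/(2i)$. The small subgraph conditioning theorem of Robinson and Wormald (see [16, Theorem 1 and Lemma 1]) gives $Y>0$ a.a.s. if there are $\delta_i>-1$ such that
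$$\frac{\mathbb E\bigl[Y\prod_i(X_i)_{m_i}\bigr]}{\mathbb EY}\to\prod_i\bigl(\lambda_i(1+\delta_i)\bigr)^{m_i}\tag{11}$$
for every finite sequence $(m_i)$ of non-negative integers, and
$$\frac{\mathbb EY^2}{(\mathbb EY)^2}\to\exp\Bigl(\sum_i\lambda_i\delta_i^2\Bigr)<\infty.\tag{12}$$

The sum of the signs in a cell is $2k(\alpha-\mathbf 1_{\rm leaf})$. Over a uniform cell, it has mean $0$ and mean square $4k^2\alpha(1-\alpha)=jd$. Hence two distinct random points of a random cell have signs $(s,s')$ with probability $(1+\tau ss')/4$.

The left side of (11) is a factorial moment for a uniform matching between the plus and minus points of a fixed signature. In this matching, $i$ given disjoint admissible pairs all occur with probability $\sim(2/M)^i$. Sum over the signs $s_1,\dots,s_i$ of the points at which a cycle enters its cells, with $s_{i+1}=s_1$. The expected number of $i$-cycles tends to
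$$\frac{(d-1)^i}{2i}\sum_{s_1,\dots,s_i}\prod_{t=1}^i\frac{1-\tau s_ts_{t+1}}2=\lambda_i\bigl(1+(-\tau)^i\bigr).$$
The same count factorises over vertex-disjoint cycles. Overlapping cycles contribute $O(1/n)$, since their union has more edges than vertices. This proves (11) with $\delta_i=(-\tau)^i$. The limit required in (12) is therefore $(1-(d-1)\tau^2)^{-1/2}$.

### 6.3. The second moment

Let $\sigma,\sigma'$ be independent uniform signatures, and put $\rho=\langle\sigma,\sigma'\rangle/M$. There are $(M/2)!$ pairings compatible with $\sigma$, and $((1+\rho)M/4)!\,((1-\rho)M/4)!$ compatible with both. Hence $\mathbb EY^2/(\mathbb EY)^2=\mathbb E\Lambda(\rho)$, where
$$\Lambda(\rho)=2^{-M/2}\binom M{M/2}\Big/\binom{M/2}{(1+\rho)M/4}.$$
By Stirling's formula, $\Lambda(t/\sqrt M)\to2^{-1/2}e^{t^2/4}$ uniformly for bounded $t$. It also gives, for all $\rho$,
$$\Lambda(\rho)=O\bigl(e^{MI(\rho)/2}\bigr),\qquad I(\rho)=\sum_{m\ge1}\frac{\rho^{2m}}{2m(2m-1)}.\tag{13}$$

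Let $X$ be the number of common leaves, which is hypergeometric. Write $\rho=u+w$, where $u$ is the conditional mean of $\rho$ given the two leaf sets. Two cells with sign sums $S,S'$ have mean inner product $SS'/d$. Therefore
$$u=\theta r,\qquad r=\frac{X/n-\alpha^2}{\alpha(1-\alpha)}\in[-1,1].$$

By the hypergeometric central limit theorem, $Mu/\sqrt n$ is asymptotically normal. Its limiting variance is $j^2=\mathbb E(SS'/d)^2$, where $S,S'$ are the sign sums of two independent random cells. Given the leaf sets, $Mw$ is a sum of independent bounded centred variables. Its variance, divided by $n$, converges in probability to the mean conditional variance of the inner product of two such cells.

So $M\rho/\sqrt n$ is asymptotically centred normal. Its limiting variance is the second moment of that inner product, namely $d+d(d-1)\tau^2$. Equivalently, $\sqrt M\rho$ converges in distribution to a centred normal variable $\mathcal N$ with variance $1+(d-1)\tau^2$. Since
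$$\mathbb E\bigl[2^{-1/2}e^{\mathcal N^2/4}\bigr]=(1-(d-1)\tau^2)^{-1/2},$$
it remains only to show that $\Lambda(\rho)$ is uniformly integrable.

### 6.4. Uniform integrability

Put
$$v_1=\frac{j(1-\theta^2)}{2\log(1/\theta)},\qquad v_2=1-\frac{j-2}d.$$

**The variable $u$.** Let $D(\cdot\|\cdot)$ denote binary relative entropy, and put
$$J=\alpha D\bigl(\alpha+r(1-\alpha)\,\|\,\alpha\bigr)+(1-\alpha)D(\alpha-r\alpha\,\|\,\alpha).$$
By Stirling's formula, each value of $X$ has probability at most $n^{O(1)}e^{-nJ}$. For $r$ in a fixed small neighbourhood of $0$, the probability is $O(n^{-1/2}e^{-nJ})$.

The refined Pinsker inequality [19] states that
$$D(p\,\|\,\alpha)\ge\frac{\log((1-\alpha)/\alpha)}{1-2\alpha}(p-\alpha)^2\qquad(0\le p\le1).$$
It gives $J\ge r^2\theta\log(1/\theta)/(1-\theta^2)$, that is, $nJ\ge Mu^2/(2v_1)$. Summing over the values of $X$, we obtain for each fixed $b\in(0,1)$
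$$\mathbb E\,e^{bMu^2/(2v_1)}=O(1).\tag{14}$$

**The variable $w$.** Only cells that are leaves in neither signature contribute to $w$, and there are at most $dn/(2k)$ of them. In such a cell the inner product is $4H+d-4k$, where $H$ is the size of the intersection of two uniform $k$-subsets of $[d]$.

Following Serfling [20], fix one subset and expose the other one element at a time. With $h=d-k$, the $i$th martingale difference of $H$ has range at most $h/(d-i)$. Moreover,
$$\sum_{i=1}^k\frac{h^2}{(d-i)^2}\le1+\frac{h^2(k-1)}{(h+\frac12)(d-\frac12)}\le\frac{k(h+1)}d.$$
By Hoeffding's lemma, $\mathbb E[e^{tMw}\mid\text{leaf sets}]\le e^{Mv_2t^2/2}$ for all real $t$. Averaging over a Gaussian $t$ gives
$$\mathbb E\bigl[e^{bMw^2/(2v_2)}\mid\text{leaf sets}\bigr]\le(1-b)^{-1/2}.\tag{15}$$

**Comparison with $I$.** We claim that there is $\eta\in(0,1)$ such that, whenever $|u|\le\theta$ and $\rho=u+w\in[-1,1]$,
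$$I(\rho)\le(1-\eta)\Bigl(\frac{u^2}{v_1}+\frac{w^2}{v_2}\Bigr).\tag{16}$$

If $j\ge4$, then (2) gives $v_1\le1-\theta^2$ and $v_2\le1-\theta/2$. If $j=3$, then $v_2=1-\theta/3$ and $v_1\le3/(2\log6)<0.84<1-\theta/6-\theta^2$. In both cases
$$v_1,v_2\le1,\qquad v_1+v_2\le2-\theta/2-\theta^2.$$

Suppose first that $|\rho|\le3\theta$, so that $|\rho|\le1/2$. Then
$$I(\rho)\le\frac{\rho^2}2+\frac{\rho^4}{12(1-\rho^2)}\le\Bigl(\frac12+\theta^2\Bigr)\rho^2.$$
By Cauchy–Schwarz, $\rho^2\le(v_1+v_2)(u^2/v_1+w^2/v_2)$. Now (16) follows in this range from
$$(\tfrac12+\theta^2)(2-\tfrac\theta2-\theta^2)<1-\tfrac\theta4+\tfrac32\theta^2\le1.$$

Suppose next that $3\theta\le|\rho|\le1$. The concave function $t-2\theta-\frac23t^2$ is non-negative at $t=3\theta$ and at $t=1$. So $|\rho-2u|\ge\frac23\rho^2$, and
$$\frac{u^2}{v_1}+\frac{w^2}{v_2}\ge u^2+w^2=\frac{\rho^2+(\rho-2u)^2}2\ge\frac{\rho^2}2+\frac29\rho^4.$$
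On the other hand, $I(\rho)\le\rho^2/2+(\log2-\frac12)\rho^4\le\rho^2/2+\rho^4/5$. As $|\rho|$ is bounded away from $0$ here, this proves (16).

Combining (13)–(16), with $b=1-\eta^2$, gives $\mathbb E\Lambda(\rho)^{1+\eta}=O(1)$. So $\Lambda(\rho)$ is uniformly integrable, (12) holds, and a.a.s. $Y>0$. The configuration model is simple with probability bounded away from zero, and Theorem 3 follows. ∎

## References

1. M. Bayati, D. Gamarnik, P. Tetali, Combinatorial approach to the interpolation method and scaling limits in sparse random graphs, *Ann. Probab.* 41 (2013).
2. J. Bensmail, A. Harutyunyan, T.-N. Le, M. Merker, S. Thomassé, A proof of the Barát–Thomassen conjecture, *J. Combin. Theory Ser. B* 124 (2017).
3. M. Delcourt, C. Greenhill, M. Isaev, B. Lidický, L. Postle, Decomposing random regular graphs into stars, arXiv:2308.16037.
4. M. Delcourt, L. Postle, Random 4-regular graphs have 3-star decompositions asymptotically almost surely, *European J. Combin.* 72 (2018).
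5. J. Ding, A. Sly, N. Sun, Maximum independent sets on random regular graphs, *Acta Math.* 217 (2016).
6. J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, *Mem. Amer. Math. Soc.* 195 (2008).
7. A. Frieze, T. Łuczak, On the independence and chromatic numbers of random regular graphs, *J. Combin. Theory Ser. B* 54 (1992).
8. A. Frieze, M. Molloy, Splitting an expander graph, *J. Algorithms* 33 (1999).
9. B. Gerencsér, V. Harangi, Boosted second moment method in random regular graphs, arXiv:2510.12600.
10. V. Harangi, Improved replica bounds for the independence ratio of random regular graphs, arXiv:2204.01353.
11. V. Harangi, Star decompositions and independent sets in random regular graphs, arXiv:2503.09458.
12. V. Harangi, Star decompositions via orientations, arXiv:2506.05194.
13. M. Hasanvand, Modulo orientations with bounded out-degrees, arXiv:1702.07039.
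14. M. Hasanvand, Edge-decompositions of $O(m)$-edge-connected graphs into isomorphic copies of a fixed tree of size $m$, arXiv:2205.10871.
15. R. Häggkvist, Decompositions of complete bipartite graphs, in *Surveys in Combinatorics 1989*, Cambridge University Press.
16. S. Janson, Random regular graphs: asymptotic distributions and contiguity, *Combin. Probab. Comput.* 4 (1995).
17. M. Lelarge, M. Oulamara, Replica bounds by combinatorial interpolation for diluted spin systems, arXiv:1708.02457.
18. M. Merker, Decomposing highly edge-connected graphs into homomorphic copies of a fixed tree, *J. Combin. Theory Ser. B* 122 (2017).
19. E. Ordentlich, M. Weinberger, A distribution dependent refinement of Pinsker's inequality, *IEEE Trans. Inform. Theory* 51 (2005).
20. R. Serfling, Probability inequalities for the sum in sampling without replacement, *Ann. Statist.* 2 (1974).
21. N. Wormald, Models of random regular graphs, in *Surveys in Combinatorics 1999*, Cambridge University Press.
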